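\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\p}[1]{\mathcal{#1}}
\newcommand{\s}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\title[Rearranging words in the right-quantum algebra]{A criterion for rearranging words in the right-quantum algebra and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka showed that two sets of words, the ordered sequences and the path sequences of a given type, have the same sum in the right-quantum algebra. We determine all sets of words with this sum. They are the sets of the correct size in which every two words satisfy an explicit inequality, which can be read as a condition in the Bruhat order. We also prove the signed version, for all types. As applications, we find all orderings of the factors for which the expansion of the determinant and Han's matrix-tree theorem are valid, and we show that some valid orderings cannot be reached by switching adjacent steps. We also prove a right-quantum Lagrange--Good inversion formula.
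\end{abstract}

\maketitle

\section{Introduction}

A classical matrix identity does not say in which order the factors of each monomial should be multiplied. For right-quantum matrices the order matters, yet much freedom remains: a single word can rarely be rearranged, but a sum of words can often be rearranged all at once. A large part of the combinatorics of these matrices consists of finding such simultaneous rearrangements, and it is natural to ask for all of them.

\medskip

Right-quantum matrices, also called Manin matrices, are the setting of the quantum MacMahon master theorem of Garoufalidis, L\^e and Zeilberger \cite{glz}; see \cite{cfr} for their linear algebra. Foata and Han \cite{fh} found a basis of the right-quantum algebra. Konvalinka and Pak \cite{kp} proved the master theorem by a series of switches of adjacent steps. Konvalinka \cite[Theorem 2.3]{kon} related these switches to Foata's first fundamental transformation and proved two general identities: ordered sequences and path sequences have the same sum, and a signed analogue holds when no starting height is repeated. Recently, Pak and Soskin \cite{ps} used the same method to identify the Cayley and Moore determinants, on the way to computing them in polynomial time. Han \cite{han} proved a right-quantum matrix-tree theorem and gave a family of orderings of the arcs for which it holds. These rearrangement results all give sufficient conditions; to our knowledge, no characterization was known.

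\medskip

Our main result (Theorem \ref{main1}) replaces both identities of Konvalinka by necessary and sufficient conditions, which involve only two words at a time. The proof is in Section \ref{proof}. We apply the theorem and its proof to obtain:
\begin{itemize}
 \item all valid orderings of the factors in the determinant (Theorem \ref{det1}) in Section \ref{det},
 \item identities that no series of switches can prove (Theorem \ref{det2}), also in Section \ref{det},
 \item all valid orderings of the arcs in the matrix-tree theorem (Theorem \ref{tree1}) in Section \ref{tree}.
\end{itemize}
Section \ref{good} is independent of the main theorem. Konvalinka and Pak remarked that the known non-commutative forms of Lagrange inversion do not yield a master theorem. Theorem \ref{good1} is a non-commutative Lagrange--Good formula whose linear case is the right-quantum master theorem.

\medskip

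Our method is to evaluate words on order-preserving maps between products of chains, which turns an identity into a tiling problem. For words with no repeated starting heights and no repeated ending heights, the faithfulness of this evaluation (Lemma \ref{model}) is, in another language, a theorem of Hivert and Thi\'ery \cite[\S 3]{ht} on the algebra generated by transpositions and sorting operators. The passage from a pairwise condition to a tiling is modeled on the theory of cube tilings and unique sink orientations \cite{mac,sw}.

\section{Notation and the main theorem} \label{main}

Write $[m]=\set{1,\ldots,m}$ and $\N=\set{0,1,\ldots}$, and let $\p A$ be the free $\C$-algebra on the variables $a_{ij}$, $i,j \in [m]$. As in \cite{kp,kon}, we call $a_{ij}$ a \emph{step} with \emph{starting height} $i$ and \emph{ending height} $j$. A \emph{sequence} is a product
$$a_{\lambda,\mu}=a_{\lambda_1\mu_1}a_{\lambda_2\mu_2}\cdots a_{\lambda_n\mu_n},$$
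where $\lambda$ and $\mu$ are words in the alphabet $[m]$. We write $\inv \lambda$ for the number of pairs $k<l$ with $\lambda_k>\lambda_l$, and we put $\inv a_{\lambda,\mu}=\inv\mu-\inv\lambda$.

\medskip

For $0 \le k \le n$, let $c_k(\lambda) \in \N^m$ be the vector whose $i$-th entry is the number of $i$'s among $\lambda_1,\ldots,\lambda_k$. The \emph{type} of $a_{\lambda,\mu}$ is $(c_n(\lambda);c_n(\mu))$. We use the norm $\|\s u\|=\sum|u_i|$. If $\s p \in \N^m$ and $\|\s p\|=n$, then $W(\s p)$ denotes the set of words $\lambda$ of length $n$ with $c_n(\lambda)=\s p$. Its size is the multinomial coefficient $\binom n{\s p}$.

\medskip

Consider the following relations, for $i \neq j$ and $k \neq l$:
\begin{align}
 a_{jk}a_{ik} &= a_{ik}a_{jk}, \label{rel1}\\
 a_{ik}a_{jl}+a_{il}a_{jk} &= a_{jk}a_{il}+a_{jl}a_{ik}, \label{rel2}\\
 a_{il}a_{ik} &= -a_{ik}a_{il}. \label{rel3}
\end{align}
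The \emph{right-quantum algebra} $\p R$ is the quotient of $\p A$ by \eqref{rel1} and \eqref{rel2}. An identity holds for all right-quantum matrices $A=(a_{ij})$ exactly when it holds in $\p R$. Let $\overline{\p R}$ be the quotient of $\p A$ by \eqref{rel2} and \eqref{rel3}. Both algebras are graded by type. For $\|\s p\|=\|\s r\|=n$, define
$$O(\s p;\s r)=\sum_{\mu \in W(\s r)}a_{\lambda^0,\mu},\qquad
\overline O(\s p;\s r)=\sum_{\lambda \in W(\s p)}(-1)^{\inv\mu^0-\inv\lambda}\,a_{\lambda,\mu^0},$$
where $\lambda^0 \in W(\s p)$ is weakly increasing and $\mu^0 \in W(\s r)$ is weakly decreasing.

\medskip

Call two sequences $a_{\lambda,\mu}$ and $a_{\lambda',\mu'}$ of the same type \emph{separated} if
\begin{equation} \label{sep}
 \|c_k(\mu)-c_l(\mu')\| > \|c_k(\lambda)-c_l(\lambda')\| \quad \text{for some } k,l.
\end{equation}
Call them \emph{back-separated} if $a_{\mu,\lambda}$ and $a_{\mu',\lambda'}$ are separated.

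\begin{exm} \label{rules}
 Suppose that we attach a word $\lambda \in W(\s p)$ to each $\mu \in W(\s r)$, by a rule that determines $\lambda_k$ from $\mu_1,\ldots,\mu_{k-1}$. Any two of the resulting sequences are separated. Indeed, if $\mu$ and $\mu'$ first differ in position $k$, then $c_k(\lambda)=c_k(\lambda')$ and $c_k(\mu) \neq c_k(\mu')$. Rules that work from right to left are handled in the same way, using the last position where the words differ.

 Fix a total order on $[m]$. The ordered sequences of \cite{kon} come from the rule that takes for $\lambda_k$ the first letter still available. The path sequences come from the rule that takes $\lambda_k=\mu_{k-1}$ if this letter is still available, and the first available letter otherwise. Back-ordered and back-path sequences are built in the same way from right to left, with the roles of $\lambda$ and $\mu$ exchanged. So each of these last two sets is pairwise back-separated.
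\end{exm}

\begin{exm}
 The six sequences
 $$a_{11}a_{22}a_{33},\ \ a_{12}a_{21}a_{33},\ \ a_{22}a_{13}a_{31},\ \ a_{21}a_{13}a_{32},\ \ a_{23}a_{32}a_{11},\ \ a_{23}a_{31}a_{12}$$
 are pairwise separated, but they come from no rule of either kind. For the second and the fifth, \eqref{sep} holds only with $(k,l)=(2,1)$. Thus we cannot restrict \eqref{sep} to $k=l$.
\end{exm}

\begin{thm} \label{main1}
 Take $\s p,\s r \in \N^m$ with $\|\s p\|=\|\s r\|=n$, and a set $\s S$ of sequences of type $(\s p;\s r)$.
 \begin{enumerate}
  \item The identity
  \begin{equation} \label{main2}
   \sum_{\alpha \in \s S}\alpha=O(\s p;\s r)
  \end{equation}
  holds in $\p R$ if and only if $|\s S|=\binom n{\s r}$ and the elements of $\s S$ are pairwise separated. No pairwise separated set has more than $\binom n{\s r}$ elements.
  \item The identity
  \begin{equation} \label{main3}
   \sum_{\alpha \in \s S}(-1)^{\inv\alpha}\,\alpha=\overline O(\s p;\s r)
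  \end{equation}
  holds in $\overline{\p R}$ if and only if $|\s S|=\binom n{\s p}$ and the elements of $\s S$ are pairwise back-separated. If $p_i \le 1$ for all $i$, the same criterion is valid modulo \eqref{rel2} alone.
 \end{enumerate}
\end{thm}

By Example \ref{rules}, this contains both parts of \cite[Theorem 2.3]{kon}. The second part of that theorem assumes $p_i \le 1$, and \eqref{rel3} is exactly what is needed to remove the assumption. Indeed, for $k<l$, the back-ordered sums with starting heights $i,i$ and ending heights $k,l$ are $a_{ik}a_{il}$ and $-a_{il}a_{ik}$, depending on the order chosen on $[m]$.

\section{Proof of Theorem \ref{main1}} \label{proof}

Let $B(\s p)$ be the set of integer vectors $\s u$ with $\s 0 \le \s u \le \s p$, ordered coordinatewise. Here we allow vectors of any length. For $\s p=(1,\ldots,1) \in \N^n$ we get the lattice $B_n$ of subsets of $[n]$, and $W(\s p)$ is the symmetric group $S_n$ in one-line notation. We write $s_k$ for the transposition of $k$ and $k+1$.

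\medskip

Call a map $\theta \colon B(\s p) \to B(\s r)$ \emph{graded} if it preserves the order and the norm. A word $\lambda \in W(\s p)$ is the same thing as a maximal chain $c_0(\lambda)<\cdots<c_n(\lambda)$ of $B(\s p)$. So $\theta$ induces a map $W(\s p) \to W(\s r)$, defined by $c_k(\theta\lambda)=\theta(c_k(\lambda))$, and this is compatible with composition. We will use three kinds of graded maps.
\begin{itemize}
 \item A permutation $\pi \in S_n$ acts on $B_n$, and it induces $w \mapsto \pi w$ on $S_n$.
 \item For $a \neq b$ in $[n]$, the \emph{comparator} $C_{a,b} \colon B_n \to B_n$ replaces the coordinates $(u_a,u_b)$ by $(\max(u_a,u_b),\min(u_a,u_b))$. In a permutation, it exchanges the letters $a$ and $b$ if $b$ precedes $a$, and otherwise it does nothing.
 \item Cut $[n]$ into consecutive intervals of lengths $p_1,p_2,\ldots$. The map $\kappa_{\s p} \colon B_n \to B(\s p)$ counts the elements of a set in each interval. The map $\iota_{\s p} \colon B(\s p) \to B_n$ sends $\s u$ to the set formed by the first $u_i$ elements of the $i$-th interval, for all $i$. Then $\kappa_{\s p}\iota_{\s p}$ is the identity, and $\iota_{\s p}$ preserves distances. The permutation $\iota_{\s p}\lambda$ is the usual standardization of $\lambda$.
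\end{itemize}

Say that a sequence $\alpha=a_{\lambda,\mu}$ of type $(\s p;\s r)$ \emph{lies on} $\theta$ if $\theta\lambda=\mu$. Put $\langle\alpha,\theta\rangle=1$ in this case and $\langle\alpha,\theta\rangle=0$ otherwise, and extend linearly in $\alpha$.

\begin{lemma} \label{model}
 A linear combination $E$ of sequences of type $(\s p;\s r)$ is zero in $\p R$ if and only if $\langle E,\theta\rangle=0$ for every graded map $\theta \colon B(\s p) \to B(\s r)$.
\end{lemma}

\begin{proof}
 Take a relation \eqref{rel1} or \eqref{rel2}, multiplied on both sides by sequences so that it has type $(\s p;\s r)$ and occupies the positions $k$ and $k+1$. For $h \neq k$, all its terms $a_{\lambda,\mu}$ have the same vectors $c_h(\lambda)$ and $c_h(\mu)$. If $\theta(c_h(\lambda)) \neq c_h(\mu)$ for some such $h$, then no term lies on $\theta$. Otherwise exactly one term on each side lies on $\theta$, because on each side $\lambda$ is fixed and $c_k(\mu)$ runs over all vectors strictly between $c_{k-1}(\mu)$ and $c_{k+1}(\mu)$. This proves the ``only if'' part.

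 \medskip

 Following \cite{fh}, call $a_{\lambda,\mu}$ \emph{irreducible} if there is no $k$ with $\lambda_k>\lambda_{k+1}$ and $\mu_k \ge \mu_{k+1}$. Call $\inv\lambda+\inv\mu$ its \emph{rank}. The relations express every other sequence through sequences of smaller rank. So for the converse we may assume that $E$ is a non-empty combination of irreducible sequences, and we must show that some $\langle E,\theta\rangle$ is not zero. Let $\alpha=a_{\lambda,\mu}$ be a term of $E$ of the largest rank. It suffices to find a linear combination $\Lambda$ of the functionals $\langle\,\cdot\,,\theta\rangle$ that equals $1$ on $\alpha$ and vanishes on all other sequences of equal or smaller rank.

 Let $D=\set{k \colon \lambda_k>\lambda_{k+1}}$, and let $S_D$ be the group generated by the $s_k$ with $k \in D$. The maps $C_k=C_{k+1,k}$ satisfy the braid relations: distant ones commute, and both $C_kC_{k+1}C_k$ and $C_{k+1}C_kC_{k+1}$ sort three consecutive coordinates. Hence $C_\sigma=C_{k_1}\cdots C_{k_t}$ does not depend on the choice of a reduced word $\sigma=s_{k_1}\cdots s_{k_t}$ \cite[Theorem 3.3.1]{bb}. This is the usual action of the $0$-Hecke monoid, and $C_\sigma(\id)=\sigma$. If $k+1$ precedes $k$ in $w \in S_n$, then $C_kw=w$, and so $C_{\sigma s_k}w=C_\sigma w$ for all $\sigma$. As a formal sum, therefore,
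 \begin{equation} \label{cancel}
  \sum_{\sigma \in S_D}(-1)^{\inv\sigma}\,C_\sigma w=0 \quad \text{if $k+1$ precedes $k$ in $w$ for some $k \in D$.}
 \end{equation}

 Cut $[n]$ into intervals after each element of $D$. Let $\s b$ be the vector of their lengths, and put $\eta=\iota_{\s b}\kappa_{\s b}$. Then $\eta w=\id$ if and only if $w$ maps each interval to itself. For every $w$ and every $k \notin D$, the letter $k$ precedes $k+1$ in $\eta w$. So \eqref{cancel} applies to $\eta w$ whenever $\eta w \neq \id$.

 Now let $u=\iota_{\s p}\lambda$ and $v=\iota_{\s r}\mu$, and define
 $$\theta_\sigma=\kappa_{\s r}\circ v\circ C_\sigma\circ\eta\circ u^{-1}\circ\iota_{\s p},\qquad
 \Lambda=\sum_{\sigma \in S_D}(-1)^{\inv\sigma}\langle\,\cdot\,,\theta_\sigma\rangle.$$
 Take a sequence $a_{\lambda',\mu'}$. The permutation $u^{-1}\iota_{\s p}\lambda'$ maps each interval to itself if and only if $c_k(\lambda')=c_k(\lambda)$ for all $k \in D$. If this fails, then $\Lambda(a_{\lambda',\mu'})=0$ by \eqref{cancel}. If it holds, then $\lambda'$ is obtained by rearranging the weakly increasing runs of $\lambda$, so $\inv\lambda'>\inv\lambda$ unless $\lambda'=\lambda$. In that case we also have
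 $$\theta_\sigma\lambda'=\mu_{\sigma(1)}\cdots\mu_{\sigma(n)}.$$
 Since $\alpha$ is irreducible, $\mu_k<\mu_{k+1}$ for all $k \in D$, and this word has $\inv\mu+\inv\sigma$ inversions. Hence $\Lambda(\alpha)=1$, and every other sequence on which $\Lambda$ is not zero has larger rank than $\alpha$.
\end{proof}

Recall that $y \le x$ in the \emph{Bruhat order} on $S_n$ if $y$ can be obtained from $x$ by repeatedly exchanging two letters $a<b$ such that $b$ precedes $a$. By Ehresmann's criterion \cite[Theorem 2.1.5]{bb}, this holds if and only if $|[k]\cap y([l])| \ge |[k]\cap x([l])|$ for all $k,l$.

\begin{lemma} \label{pair}
 Let $\alpha=a_{\lambda,\mu}$ and $\alpha'=a_{\lambda',\mu'}$ have type $(\s p;\s r)$, and let $u,u',v,v'$ be the standardizations of $\lambda,\lambda',\mu,\mu'$. The following are equivalent:
 \begin{enumerate}
  \item[(a)] $\alpha$ and $\alpha'$ lie on a common graded map;
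  \item[(b)] $\alpha$ and $\alpha'$ are not separated;
  \item[(c)] $v^{-1}v' \le u^{-1}u'$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 A graded map $\theta$ preserves the distance between comparable vectors. For arbitrary $\s u,\s u'$ with coordinatewise minimum $\s z$, it follows that
 $$\|\theta(\s u)-\theta(\s u')\| \le \|\s u-\s z\|+\|\s z-\s u'\|=\|\s u-\s u'\|.$$
 So (a) implies (b).

 Put $x=u^{-1}u'$ and $y=v^{-1}v'$. Since $\iota_{\s p}$ preserves distances,
 $$\|c_k(\lambda)-c_l(\lambda')\|=k+l-2\,|[k]\cap x([l])|,$$
 and the same holds for $\mu$, $\mu'$ and $y$. So (b) and (c) are equivalent by Ehresmann's criterion.

 If $y \le x$, some composition $C$ of comparators $C_{a,b}$ with $a<b$ sends $x$ to $y$. Each of these comparators fixes $\id$. The graded map $\kappa_{\s r}\circ v\circ C\circ u^{-1}\circ\iota_{\s p}$ therefore sends $\lambda$ to $\mu$ and $\lambda'$ to $\mu'$. So (c) implies (a).
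\end{proof}

\begin{lemma} \label{measure}
 There is a probability distribution on the graded maps $\theta \colon B(\s p) \to B(\s r)$, positive on each of them, such that every sequence of type $(\s p;\s r)$ lies on $\theta$ with probability $1/\binom n{\s r}$.
\end{lemma}

\begin{proof}
 Choose a graded map $\tilde\theta \colon B(\s p) \to B_n$ uniformly at random, and put $\theta=\kappa_{\s r}\tilde\theta$. Every $\theta$ occurs, since we may have $\tilde\theta=\iota_{\s r}\theta$. The distribution of $\tilde\theta$ is invariant under composition with $S_n$. So for each $\lambda$, the permutation $\tilde\theta\lambda$ is uniform in $S_n$. Every word in $W(\s r)$ has $r_1!\cdots r_m!$ preimages under $\kappa_{\s r}$, and hence $\theta\lambda$ is uniform in $W(\s r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
 We have $\langle O(\s p;\s r),\theta\rangle=1$ for every $\theta$. By Lemma \ref{model}, \eqref{main2} holds if and only if exactly one element of $\s S$ lies on each $\theta$. By Lemma \ref{pair}, at most one element lies on each $\theta$ if and only if $\s S$ is pairwise separated. In that case, Lemma \ref{measure} shows that some element lies on $\theta$ with probability $|\s S|/\binom n{\s r}$. This number is at most $1$, and it equals $1$ if and only if no $\theta$ is missed. This proves (1).

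 For (2), let $\tau$ be the linear involution of $\p A$ given by
 $$\tau(a_{\lambda,\mu})=(-1)^{\inv\mu-\inv\lambda}\,a_{\mu,\lambda}.$$
 Exchanging two distinct adjacent letters of a word changes its number of inversions by $\pm1$. So, in any position of a sequence and up to a common sign, $\tau$ turns \eqref{rel1} into $a_{kj}a_{ki}=-a_{ki}a_{kj}$, and it turns \eqref{rel2} into
 $$a_{ki}a_{lj}-a_{li}a_{kj}=-a_{kj}a_{li}+a_{lj}a_{ki}.$$
 These are the relations \eqref{rel3} and \eqref{rel2}. Thus $\tau$ exchanges the ideals that define $\p R$ and $\overline{\p R}$, and \eqref{main3} is equivalent to the identity
 $$\sum_{a_{\lambda,\mu} \in \s S}a_{\mu,\lambda}=\sum_{\lambda \in W(\s p)}a_{\mu^0,\lambda}$$
 in $\p R$. The right-hand side equals $O(\s r;\s p)$ by (1) and Example \ref{rules}. A second application of (1) gives the criterion. Finally, \eqref{rel3} contributes only to types with some $p_i \ge 2$.
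\end{proof}

\section{Expansions of the determinant} \label{det}

We use the column determinant $\det A=\sum_{\pi \in S_m}(-1)^{\inv\pi}a_{\pi(1)1}\cdots a_{\pi(m)m}$. Reordering the factors in the term of $\pi$ gives a sequence $a_{\pi\sigma,\sigma}$ with $\sigma \in S_m$.

\begin{thm} \label{det1}
 Choose $\sigma_\pi \in S_m$ for every $\pi \in S_m$. Then
 $$\det A=\sum_{\pi \in S_m}(-1)^{\inv\pi}\,a_{\pi\sigma_\pi,\sigma_\pi}$$
 holds for all right-quantum matrices $A$ if and only if
 $$\sigma_\pi^{-1}\pi^{-1}\rho\,\sigma_\rho \not\le \sigma_\pi^{-1}\sigma_\rho \quad \text{for all } \pi \neq \rho.$$
\end{thm}

\begin{proof}
 All terms have type $(\s 1;\s 1)$, where $\s 1=(1,\ldots,1)$. Only \eqref{rel2} contributes to this type, so we may work in $\overline{\p R}$. The sign of a term $\alpha$ is $(-1)^{\inv\alpha}$. By Lemma \ref{pair}, the stated condition says that the terms are pairwise back-separated. By Theorem \ref{main1}, it holds if and only if the sum equals $\overline O(\s 1;\s 1)$. The choice $\sigma_\pi=\id$ shows that $\overline O(\s 1;\s 1)=\det A$.
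\end{proof}

The expansions into cycles in \cite{kon,ps} are special cases, by Example \ref{rules}. They were proved by \emph{switches}. A switch is applied to a set of sequences that contains all terms on one side of a relation \eqref{rel1} or \eqref{rel2}, multiplied on the left and right by fixed sequences, and it replaces these terms by those on the other side. One might hope that every set satisfying \eqref{main2} can be turned into the set of ordered sequences in this way. This is false.

\begin{thm} \label{det2}
 For every $m \ge 26$, there is a set of sequences of type $(\s 1;\s 1)$ that satisfies \eqref{main2} and to which no switch can be applied.
\end{thm}

Applying $\tau$ gives the corresponding statement for the determinant.

\begin{proof}
 We use Mackey's counterexample to Keller's conjecture \cite{mac}. It is a set of $256$ vectors in $\set{0,1,2,3}^8$, any two of which differ in at least two coordinates, and by exactly $2$ in at least one. Write each vector as $2\varepsilon+\zeta$ with $\varepsilon,\zeta \in \set{0,1}^8$. The $256$ vectors $\varepsilon$ are distinct, so $\zeta=K(\varepsilon)$ for a map $K \colon \set{0,1}^8 \to \set{0,1}^8$. It has two properties:
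 \begin{itemize}
  \item[(K1)] if $\varepsilon \neq \varepsilon'$, then $\varepsilon_t \neq \varepsilon'_t$ and $K(\varepsilon)_t=K(\varepsilon')_t$ for some $t$;
  \item[(K2)] if $\varepsilon$ and $\varepsilon'$ differ in exactly one coordinate, then $K(\varepsilon) \neq K(\varepsilon')$.
 \end{itemize}

 Let $h=\lfloor m/2\rfloor$, so that $2^{h-8} \ge m$. Take $\mu \in S_m$. For $t \le h$, put $\varepsilon_t=1$ if $\mu_{2t-1}>\mu_{2t}$ and $\varepsilon_t=0$ otherwise. Define bits $\zeta_1,\ldots,\zeta_h$ as follows. The first eight are $K(\varepsilon_1,\ldots,\varepsilon_8)$, with $\varepsilon_9+\cdots+\varepsilon_h$ added to the first one modulo $2$. The other $h-8$ are the binary digits of
 $$\chi=\sum_{k=1}^m\lceil k/2\rceil\,\mu_k \bmod 2^{h-8}.$$
 Put $\lambda=\prod_t s_{2t-1}^{\zeta_t}$, and let $\s S$ consist of the $m!$ sequences $a_{\lambda,\mu}$. For even $k$, the vector $c_k(\lambda)$ does not depend on $\mu$, while $c_{2t-1}(\lambda)$ depends only on $\zeta_t$.

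 Take $\mu \neq \mu'$. If $c_k(\mu) \neq c_k(\mu')$ for some even $k$, then \eqref{sep} holds with $l=k$. Otherwise $\chi=\chi'$ and $\varepsilon \neq \varepsilon'$. Then there is a $t$ with $\varepsilon_t \neq \varepsilon'_t$ and $\zeta_t=\zeta'_t$: take any $t \ge 9$ with $\varepsilon_t \neq \varepsilon'_t$, and use (K1) if there is none. Now \eqref{sep} holds with $k=l=2t-1$. By Theorem \ref{main1}, $\s S$ satisfies \eqref{main2}.

 A switch needs two elements with $\lambda'=\lambda$ and $\mu'=\mu s_k$ for some $k$. Suppose that $\mu'=\mu s_k$. If $k$ is even, then $\chi'-\chi \equiv \mu_k-\mu_{k+1} \not\equiv 0$. If $k=2t-1$ with $t \ge 9$, then $\zeta_1 \neq \zeta'_1$. If $k=2t-1$ with $t \le 8$, then $\zeta \neq \zeta'$ by (K2). In every case $\lambda' \neq \lambda$.
\end{proof}

\section{Matrix-tree theorem} \label{tree}

Fix $J \subseteq [m]$. A \emph{forest} on $J$ is a map $b \colon J \to [m]$ whose arcs $i \to b(i)$ contain no cycle or loop. With $A_L=(a_{ij})_{i,j \in L}$, put
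$$\Delta_J=\sum_{L \subseteq J}(-1)^{|L|}\det A_L\prod_{i \in J \setminus L}(a_{i1}+\cdots+a_{im}),$$
where the product is taken in increasing order of $i$. For commuting variables this is a principal minor of the Laplacian, and the matrix-tree theorem \cite{tutte} says that it equals $\sum_b\prod_{i \in J}a_{i,b(i)}$, summed over all forests. Han \cite{han} proved that this remains true in $\p R$ for certain orderings of the factors. We find all such orderings.

\begin{thm} \label{tree1}
 For each forest $b$ on $J$, let $\alpha_b$ be the product of the steps $a_{i,b(i)}$, $i \in J$, in some order. Then $\Delta_J=\sum_b\alpha_b$ holds in $\p R$ if and only if
 \begin{enumerate}
  \item[(a)] in each $\alpha_b$ and for each $j \in J$, the step starting at $j$ precedes all steps ending at $j$, and
  \item[(b)] any two of the $\alpha_b$ that have the same type are separated.
 \end{enumerate}
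\end{thm}

\begin{exm}
 Remove the leaves of a forest one at a time, and write their steps from right to left. The set of current leaves is determined by the type of the forest and the steps already removed. Choose the next leaf by any rule that uses only these data. Then (a) is clear, and (b) follows as in Example \ref{rules}. Always choosing the smallest leaf gives the order of the Pr\"ufer code. Choosing the end of the last removed step if it has become a leaf, and the largest leaf otherwise, gives the order in Han's theorem \cite[Theorem 2.2]{han}.
\end{exm}

We will use the right-quantum master theorem \cite{glz,kp}, which states that, type by type in $\p R$,
\begin{equation} \label{mmt}
 \Bigl(\sum_{L \subseteq [m]}(-1)^{|L|}\det A_L\Bigr)\cdot\sum_{\s p \in \N^m}O(\s p;\s p)=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tree1}]
 Identify subsets of $[m]$ with their indicator vectors. Put $\s p=J$, fix $\s r$ with $\|\s r\|=|J|$, and let $\Delta$ and $\Sigma$ be the parts of type $(\s p;\s r)$ of $\Delta_J$ and $\sum_b\alpha_b$. Take a graded map $\theta \colon B(\s p) \to B(\s r)$. Call $L \subseteq J$ \emph{fixed} if $\theta(L)=L$; in that case $\theta$ restricts to a graded map $\theta_L \colon B(L) \to B(L)$. If $L$ and $L'$ are fixed, then $\theta(L\cup L') \ge L\cup L'$, and comparing norms shows that $L\cup L'$ is fixed. So there is a largest fixed set $N$. Call $\theta$ \emph{free} if $N=\varnothing$.

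 A term of $\det A_L$ is the beginning of a sequence lying on $\theta$ only if $L$ is fixed and the term lies on $\theta_L$. In that case, exactly one term of the product over $J \setminus L$ completes it to such a sequence. Hence
 $$\langle\Delta,\theta\rangle=\sum_{L \text{ fixed}}(-1)^{|L|}\langle\det A_L,\theta_L\rangle.$$
 For the same reason, this sum is the value on $\theta_N$ of the part of type $(N;N)$ of the left-hand side of \eqref{mmt}. By Lemma \ref{model}, $\langle\Delta,\theta\rangle$ is therefore $1$ if $\theta$ is free and $0$ otherwise.

 \medskip

 Next we show that a term $\alpha_b=a_{\lambda,\mu}$ of $\Sigma$ satisfies (a) if and only if it lies only on free maps. Suppose that it satisfies (a) and lies on a map $\theta$ with $N \neq \varnothing$. Take the least $k$ with $\lambda_k \in N$, and write $\theta(\set{\lambda_k})=\set j$. Then $\set j \le \theta(N)=N$ and $\set j \le \theta(c_k(\lambda))=c_k(\mu)$. So $j \in N$ occurs among $\mu_1,\ldots,\mu_k$. By (a) it occurs among $\lambda_1,\ldots,\lambda_{k-1}$, contrary to the choice of $k$. Conversely, if (a) fails, then $\mu_l=\lambda_k$ for some $l<k$. Let $u,v$ be the standardizations of $\lambda,\mu$. Then $\alpha_b$ lies on $\kappa_{\s r}\circ v\circ C_{l,k}\circ u^{-1}\circ\iota_{\s p}$, and this map fixes $\set{\lambda_k}$.

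 \medskip

 Together with Lemma \ref{pair}, this shows that the terms of $\Sigma$ satisfy (a) and (b) if and only if $\langle\Sigma,\theta\rangle \le \langle\Delta,\theta\rangle$ for all $\theta$. By the commutative matrix-tree theorem, $\Sigma$ and $\Delta$ have the same sum of coefficients. So the two sides of this inequality have the same expectation under the distribution of Lemma \ref{measure}. The inequality thus holds for all $\theta$ if and only if equality does, and by Lemma \ref{model} this means that $\Sigma=\Delta$ in $\p R$.
\end{proof}

\section{Lagrange--Good inversion formula} \label{good}

Relations \eqref{rel1} and \eqref{rel2} say that the linear forms $\sum_ja_{ij}x_j$ commute with each other. In this section we drop linearity. Let $R$ be any ring with $1$, and let $\s x,\s y,\s t$ be $m$-tuples of central variables. Take pairwise commuting series
$$f_i(\s x)=\sum_{\s u \in \N^m}a_{i,\s u}\,\s x^{\s u} \in R[[\s x]],\qquad i \in [m].$$
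For any tuple $\s w$, write $\s w^{\s u}=w_1^{u_1}\cdots w_m^{u_m}$. By iteration, each of the systems
\begin{equation} \label{good2}
 w_i=t_i\sum_{\s u}a_{i,\s u}\,\s w^{\s u},\qquad \bar w_i=t_i\sum_{\s u}\bar{\s w}^{\s u}\,a_{i,\s u}
\end{equation}
has a unique solution in $R[[\s t]]$ without constant terms. Put
$$g_i(\s x)=x_i-t_if_i(\s x),\qquad \s z_j=(y_1,\ldots,y_j,x_{j+1},\ldots,x_m),$$
and define $M_{\s u,\s v} \in R[\s t]$ by the column determinant
\begin{equation} \label{good3}
 \det\left(\frac{g_i(\s z_j)-g_i(\s z_{j-1})}{y_j-x_j}\right)_{m \times m}=\sum_{\s u,\s v}M_{\s u,\s v}\,\s x^{\s u}\s y^{\s v}.
\end{equation}
For commutative $R$, this is the classical Bezoutian from the theory of residues.

\begin{thm}[right-quantum Lagrange--Good formula] \label{good1}
 The series $w_i$ commute with each other, and so do the series $\bar w_i$. For every $\s d \in \N^m$,
 \begin{equation} \label{good4}
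  \sum_{\s p \in \N^m}\s t^{\s p}\,[\s x^{\s p}]\bigl(\s x^{\s d}f_1^{p_1}\cdots f_m^{p_m}\bigr)=\s w^{\s d}\cdot\Bigl(\sum_{\s u,\s v}\bar{\s w}^{\s u}M_{\s u,\s v}\,\s w^{\s v}\Bigr)^{-1}.
 \end{equation}
\end{thm}

If $R$ is commutative, then $\bar{\s w}=\s w$, the last sum is the Jacobian of the $g_i$ at $\s w$, and we get Good's formula \cite{good}. If $m=1$, the hypothesis is empty; non-commutative Lagrange inversion in this case is due to Gessel \cite{gessel}. If the $f_i$ are linear forms, then $\s w=\bar{\s w}=\s 0$ and the last sum is $\det(I-TA)$ with $T=\diag\s t$. The case $\s d=\s 0$ is then \eqref{mmt}.

\begin{proof}
 Denote the left-hand side of \eqref{good4} by $F(\s d)$, and let $\s e_i$ be the $i$-th unit vector. The series $F(\s d)$ is divisible by $\s t^{\s d}$, and $F(\s 0)$ has constant term $1$. Only vectors with $p_i \ge 1$ contribute to $F(\s d+\s e_i)$. Moving one factor $f_i$ to the front gives
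 \begin{equation} \label{good5}
  F(\s d+\s e_i)=t_i\sum_{\s u}a_{i,\s u}\,F(\s d+\s u).
 \end{equation}
 By induction on the degree in $\s t$, a solution of \eqref{good5} is determined by its value at $\s 0$. Put $G(\s d)=F(\s d)F(\s 0)^{-1}$. As functions of $\s d$, both $G(\s d+\s d')$ and $G(\s d)G(\s d')$ solve \eqref{good5}, and they agree at $\s 0$. So they are equal. Hence the $G(\s e_i)$ commute, and by \eqref{good5} they solve the first system in \eqref{good2}. This proves that the $w_i$ commute and that
 \begin{equation} \label{good6}
  F(\s d)=\s w^{\s d}F(\s 0).
 \end{equation}
 The same argument in the opposite ring shows that the $\bar w_i$ commute.

 \medskip

 It remains to compute $F(\s 0)$. Let $\psi_1,\ldots,\psi_m$ be generators of an exterior algebra that commute with everything else, and put
 $$\omega_j=\sum_ig_i(\s z_j)\psi_i,\qquad \delta_j=\frac{\omega_j-\omega_{j-1}}{y_j-x_j}.$$
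 The coefficient $M_k$ of $\psi_1\cdots\psi_k$ in $\delta_1\cdots\delta_k$ is the leading $k \times k$ minor of the matrix in \eqref{good3}. Since the $g_i$ commute, we have $\omega_j^2=0$, and therefore $\delta_j\omega_j=-\omega_{j-1}\delta_j$. It follows that
 $$(y_k-x_k)\,\delta_1\cdots\delta_k=\delta_1\cdots\delta_{k-1}\omega_k+(-1)^k\omega_0\,\delta_1\cdots\delta_{k-1}.$$
 The coefficient of $\psi_1\cdots\psi_k$ in this equation is
 \begin{equation} \label{good7}
  (y_k-x_k)M_k=M_{k-1}\,g_k(\s z_k)+\sum_{i<k}U_i\,g_i(\s z_k)+\sum_{i \le k}g_i(\s x)V_i,
 \end{equation}
 where $M_{k-1}$, $U_i$ and $V_i$ are power series in $\s x,\s t,y_1,\ldots,y_{k-1}$.

 We now work in the ring $R[[\s y]][y_1^{-1},\ldots,y_m^{-1}][[\s x,\s t]]$. There, for $i \le k$,
 $$g_i(\s z_k)^{-1}=\sum_{n \ge 0}t_i^nf_i(\s z_k)^ny_i^{-n-1},\qquad (y_k-x_k)^{-1}=\sum_{n \ge 0}x_k^ny_k^{-n-1}.$$
 The first series has negative powers of $y_i$ only, and the second of $y_k$ only. Define
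 $$E_k=[y_1^{-1}\cdots y_k^{-1}]\ M_k\prod_{i \le k}g_i(\s z_k)^{-1} \in R[[\s x,\s t]],\qquad E_0=1.$$
 Multiply \eqref{good7} on the right by $(y_k-x_k)^{-1}\prod_{i \le k}g_i(\s z_k)^{-1}$, and take the coefficient of $y_1^{-1}\cdots y_k^{-1}$. The left-hand side gives $E_k$. The three parts of the right-hand side behave as follows.
 \begin{itemize}
  \item In the first, $g_k(\s z_k)$ cancels. Taking the coefficient of $y_k^{-1}$ then amounts to deleting $(y_k-x_k)^{-1}$ and substituting $x_k$ for $y_k$. We get $E_{k-1}$.
  \item In the term with $U_i$, the factor $g_i(\s z_k)$ cancels and no negative power of $y_i$ remains. We get $0$.
  \item The last sum gives an element of the right ideal $\p I=\sum_ig_i(\s x)R[[\s x,\s t]]$.
 \end{itemize}
 Hence $E_m-1 \in \p I$. On the other hand, the coefficient of $y_1^{-1}\cdots y_m^{-1}$ in $\s y^{\s v}\prod_ig_i(\s y)^{-1}$ is $F(\s v)$. By \eqref{good6},
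 $$E_m=\sum_{\s u,\s v}\s x^{\s u}M_{\s u,\s v}\,\s w^{\s v}F(\s 0).$$
 Apply the additive map $\sum\s x^{\s u}h_{\s u} \mapsto \sum\bar{\s w}^{\s u}h_{\s u}$, where $h_{\s u} \in R[[\s t]]$. It vanishes on $\p I$, because the $\bar w_i$ commute and satisfy \eqref{good2}. We obtain $\sum\bar{\s w}^{\s u}M_{\s u,\s v}\s w^{\s v}\cdot F(\s 0)=1$. With \eqref{good6}, this is \eqref{good4}.
\end{proof}

\section{Final remarks}

Theorem \ref{main1}(1) extends to the multiparameter algebra of \cite{kp} by the $1=q$ principle of \cite{fh,kp}. For non-zero constants $q_{ij}$, this algebra is defined by
$$a_{jk}a_{ik}=q_{ij}a_{ik}a_{jk},\qquad a_{jk}a_{il}+q_{kl}a_{jl}a_{ik}=q_{ij}(a_{ik}a_{jl}+q_{kl}a_{il}a_{jk}),$$
where $i<j$, and $k<l$ in the second relation. Let $q(\lambda)$ be the product of $q_{\lambda_l\lambda_k}$ over all inversions $(k,l)$ of $\lambda$. Multiplying each sequence $a_{\lambda,\mu}$ by $q(\mu)/q(\lambda)$ turns \eqref{rel1} and \eqref{rel2}, in any position, into non-zero multiples of these relations. So the same sets $\s S$ satisfy \eqref{main2} when both sides carry these weights.

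\medskip

We have not tried to optimize the bound $26$ in Theorem \ref{det2}. We do not know the smallest $m$ for which some set of type $(\s 1;\s 1)$ satisfying \eqref{main2} cannot be reached from the ordered sequences by switches.

\medskip

Theorem \ref{good1} requires $\s d \ge \s 0$. It therefore does not contain the extension of the master theorem in \cite[Theorem 6.1]{kon}, which treats linear forms and vectors $\s d$ with sum $0$. It would be interesting to have one formula that covers both.

\begin{thebibliography}{GLZ06}

\bibitem[BB05]{bb}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol.~231, Springer, 2005.

\bibitem[CFR09]{cfr}
A.~Chervov, G.~Falqui and V.~Rubtsov, \emph{Algebraic properties of Manin matrices 1}, Adv. in Appl. Math. \textbf{43} (2009), 239--315.

\bibitem[FH08]{fh}
D.~Foata and G.-N.~Han, \emph{A basis for the right quantum algebra and the ``$1=q$'' principle}, J. Algebraic Combin. \textbf{27} (2008), 163--172.

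\bibitem[Ges80]{gessel}
I.~Gessel, \emph{A noncommutative generalization and $q$-analog of the Lagrange inversion formula}, Trans. Amer. Math. Soc. \textbf{257} (1980), 455--482.

\bibitem[GLZ06]{glz}
S.~Garoufalidis, T.~T.~Q.~L\^e and D.~Zeilberger, \emph{The quantum MacMahon master theorem}, Proc. Natl. Acad. Sci. USA \textbf{103} (2006), 13928--13931.

\bibitem[Goo60]{good}
I.~J.~Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

\bibitem[Han26]{han}
G.-N.~Han, \emph{A right-quantum matrix-tree theorem}, arXiv:2611.40123.

\bibitem[HT06]{ht}
F.~Hivert and N.~M.~Thi\'ery, \emph{Representation theories of some towers of algebras related to the symmetric groups and their Hecke algebras}, arXiv:math/0607391.

\bibitem[Kon07]{kon}
M.~Konvalinka, \emph{A generalization of Foata's fundamental transformation and its applications to the right-quantum algebra}, arXiv:math/0703203.

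\bibitem[KP07]{kp}
M.~Konvalinka and I.~Pak, \emph{Non-commutative extensions of the MacMahon master theorem}, Adv. Math. \textbf{216} (2007), 29--61.

\bibitem[Mac02]{mac}
J.~Mackey, \emph{A cube tiling of dimension eight with no facesharing}, Discrete Comput. Geom. \textbf{28} (2002), 275--279.

\bibitem[PS26]{ps}
I.~Pak and D.~Soskin, \emph{Quantum determinants in polynomial time}, arXiv:2607.13186.

\bibitem[SW01]{sw}
T.~Szab\'o and E.~Welzl, \emph{Unique sink orientations of cubes}, Proc. 42nd IEEE Symposium on Foundations of Computer Science, 2001, 547--555.

\bibitem[Tut48]{tutte}
W.~T.~Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{44} (1948), 463--482.

\end{thebibliography}

\end{document}
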